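\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Po}{\mathbb{P}_{0}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Smith and critical groups of polar graphs by a change of basis.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the results of Pantangi and Sin on the Smith and critical groups of polar graphs. Each group is described by one formula, valid for all six families. No modular representation theory is used.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ and $L$ be the adjacency and Laplacian matrices of a finite connected graph, acting on the free abelian group on its vertices. The \emph{Smith group} of the graph is $S=\coker A$, and the \emph{critical group} $K$ is the torsion subgroup of $\coker L$. The order of $K$ is the number of spanning trees, and $K$ is also the group of the chip-firing game on the graph (cf.\ \cite{Biggs}).

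This paper concerns the \emph{polar graphs}, that is, the collinearity graphs of the finite classical polar spaces. Their Smith and critical groups were determined by Pantangi and Sin \cite{PS}. For the primes $\ell$ modulo which $A$ or $L$ is nilpotent, their proof rests on the submodule lattices of the rank $3$ permutation modules of the classical groups, obtained in \cite{Lie1}, \cite{Lie2}, \cite{LST} and \cite{ST}, and it treats the six families one after another. Ducey et al.\ \cite{Duc}, extending work of Brouwer and van Eijl \cite{BE}, later described the $\ell$-part of $K$ for any strongly regular graph with integer eigenvalues when $\ell$ divides only one of the non-zero Laplacian eigenvalues. They also treated some cases of small valuation in terms of the $\ell$-rank. The parameters alone do not determine the groups of a polar graph (see Example \ref{ex}), and we know of no other proof of the full result of \cite{PS}.

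The proof given here needs only the standard parameters of the graphs, additive characters and linear algebra. Notation is fixed in \S\ref{nota}. The results are stated in \S\ref{results}, where we also explain how they yield the twelve tables of \cite{PS} and correct some of the entries.

The method is to put $A$ into block diagonal form over a ring in which the characteristic $p$ of the polar space is invertible. There is one block of size $4$, and the others have size $1$ or $2$. The cokernels of these blocks are computed in \S\ref{snf}. To find the blocks we fix a maximal totally singular subspace $W$. The points of $W$ and the maximal subspaces meeting $W$ in a hyperplane span a submodule $M_0$, which is decomposed by hand in \S\ref{easy}. Its orthogonal complement $M_1$ has a basis of Fourier transforms along $W$. In \S\ref{fourier} a single character sum shows that, in this basis, $A+I$ falls into blocks with large zero submatrices, and these zeros give the rest of the decomposition. The theorems are deduced in \S\ref{last}. The same argument serves for all primes $\ell\neq p$.

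Several ingredients are borrowed. The use of the Fourier transform over a ring in which $p$ is a unit goes back to MacWilliams and Mann \cite{MM}, and was applied to critical groups by Chandler, Sin and Xiang \cite{CSX}. Our Fourier basis consists of eigenvectors of an abelian unipotent group of isometries, and restriction to such subgroups is a standard device in cross characteristic (cf.\ \cite{LST}, \cite{ST}). The pairing of $\phi$ with $(A+I)\phi$ in \S\ref{fourier} is modelled on the treatment of subconstituents by Cameron, Goethals and Seidel \cite{CGS}. The trace argument there is a form of the equality case of Hoffman's ratio bound (cf.\ \cite[\S3.5]{BH}).

\section{Definitions and Notation}\label{nota}
Let $q$ be a power of a prime $p$. Let $V$ be a vector space over $F=\F_{\tq}$ with a non-degenerate symplectic or quadratic form ($\tq=q$) or a non-degenerate Hermitian form ($\tq=q^2$). For a quadratic form $\kappa$ we put $(y,y')=\kappa(y+y')-\kappa(y)-\kappa(y')$. Thus $V$ always carries a form $(\ ,\ )$, linear in the first variable, with
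\[
(y',y)=\epsilon\,(y,y')^q ,
\]
where $\epsilon=-1$ in the symplectic case and $\epsilon=1$ otherwise. A vector $y$ is \emph{singular} if $\kappa(y)=0$ in the orthogonal case, and if $(y,y)=0$ in the other cases. Non-degeneracy means that no non-zero singular vector is orthogonal to all of $V$.

The singular $1$-spaces are called \emph{points}, and $\Po$ is the set of points. The polar graph $\Gamma(V)$ has vertex set $\Po$, two distinct points being adjacent when they are orthogonal. A \emph{generator} is a maximal totally singular subspace, and $z$ is the dimension of the generators. Table \ref{fam} lists the six families in the notation of \cite{PS}, with their parameters $h$. As in \cite{PS}, we assume $m\geq3$ for $\Gamma_{o\pm}$ and $m\geq 2$ otherwise. Set
\[
\alpha=\frac{\tq^{z-1}-1}{\tq-1},\qquad \beta=\frac{\tq^{z}-1}{\tq-1},\qquad \gamma=\tq^{z-1+h}+1,\qquad \delta=\tq^{z-2+h}+1 .
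\]
These four integers are prime to $p$. We write $J$ for the all-one matrix. The following textbook facts (cf.\ \cite[Chapter 2]{BVM}) are all that we quote about polar spaces.

\begin{lemma}\label{par}
\begin{enumerate}
\item Each totally singular subspace of dimension $z-1$ lies in exactly $\tq^h+1$ generators.
\item The graph $\Gamma(V)$ is strongly regular, with $v=\beta\gamma$ vertices, valency $k=\tq\alpha\delta$, and $\mu=\alpha\delta$. The eigenvalues of $A$ are $k$, $r=(\tq-1)\alpha$ and $s=-\delta$, with multiplicities $1$,
\[
f=\frac{\tq^h\beta\delta}{\tq^{h-1}+1}\qquad\text{and}\qquad g=\frac{\tq\alpha\gamma}{\tq^{h-1}+1},
\]
and $(A-rI)(A-sI)=\mu J$.
\end{enumerate}
\end{lemma}

Hence $L=kI-A$ has non-zero eigenvalues $t=k-r=\alpha\gamma$ and $u=k-s=\beta\delta$. We have $|S|=kr^f|s|^g$, and $|K|=t^fu^g/v$ by the Matrix Tree Theorem.

Let $n=2$ if $V$ is symplectic and $n=q+1$ otherwise, and define
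\begin{equation}\label{defx}
x=\beta-1+\frac{\beta\tq^{h}r}{n}.
\end{equation}
Substitution gives the last column of Table \ref{fam}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\Gamma(V)$ & Form & $\dim V$ & $z$ & $h$ & $x$\\ \hline
$\Gamma_{s}(q,m)$ & symplectic & $2m$ & $m$ & $1$ & $g$\\
$\Gamma_{o}(q,m)$ & parabolic quadratic & $2m+1$ & $m$ & $1$ & $v/(q+1)-1$\\
$\Gamma_{o-}(q,m)$ & elliptic quadratic & $2m$ & $m-1$ & $2$ & $g$\\
$\Gamma_{o+}(q,m)$ & hyperbolic quadratic & $2m$ & $m$ & $0$ & $f-1$\\
$\Gamma_{ue}(q,m)$ & Hermitian & $2m$ & $m$ & $1/2$ & $v/(q+1)-1$\\
$\Gamma_{uo}(q,m)$ & Hermitian & $2m+1$ & $m$ & $3/2$ & $g$\\ \hline
\end{tabular}
\medskip
\caption{The polar graphs.}\label{fam}
\end{table}

\section{Main Results}\label{results}
Let $\Gamma(V)$ be any graph of Table \ref{fam}. We abbreviate $\Z/j\Z$ to $\Z/j$.

\begin{theorem}\label{S}
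The Smith group of $\Gamma(V)$ is
\[
S\cong \Z/\tq\oplus\Z/\alpha\oplus(\Z/r)^{f-x-1}\oplus(\Z/s)^{g-x}\oplus(\Z/rs)^{x+1}.
\]
\end{theorem}

\begin{theorem}\label{K}
The critical group of $\Gamma(V)$ is
\[
K\cong \Z/\alpha\oplus\Z/t\delta\oplus(\Z/t)^{f-x-1}\oplus(\Z/u)^{g-x}\oplus(\Z/tu)^{x-1}.
\]
\end{theorem}

For a prime $\ell\neq p$, and in this section only, let $a,b,c,d,w$ be the $\ell$-adic valuations of $\alpha,\beta,\gamma,\delta,\tq-1$. The theorems give the multiplicity $e_i$ of $\ell^i$ as an elementary divisor as in Table \ref{eld}. Multiplicities belonging to equal exponents are to be added.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$A$ & $i$ & $0$ & $a$ & $a+w$ & $d$ & $a+w+d$ & \\
 & $e_i$ & $x$ & $1$ & $f-x-1$ & $g-x$ & $x+1$ & \\ \hline
$L$ & $i$ & $0$ & $a$ & $a+c$ & $b+d$ & $a+b+c+d$ & $a+c+d$\\
 & $e_i$ & $x$ & $1$ & $f-x-1$ & $g-x$ & $x-1$ & $1$\\ \hline
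\end{tabular}
\medskip
\caption{The $\ell$-elementary divisors for $\ell\neq p$.}\label{eld}
\end{table}

Each row of the tables of \cite{PS} is a specialization of Table \ref{eld}. Some rows are stated directly in terms of the valuations. For the others one substitutes the following values.
\begin{itemize}
\item For $\Gamma_s$ and $\Gamma_o$ with $\ell=2$: $(a,c)=(0,1)$ if $z$ is even, and $(b,d)=(0,1)$ if $z$ is odd.
\item For $\Gamma_{o\pm}$ with $\ell=2$: $(a,d)=(0,1)$ if $z$ is even, and $(b,c)=(0,1)$ if $z$ is odd.
\item For $\Gamma_{o\pm}$ with $2\neq\ell\mid q+1$: $a=d=w=0$ if $z$ is even, and $b=c=w=0$ if $z$ is odd.
\item For $\Gamma_{ue}$ and $\Gamma_{uo}$ with $\ell\mid q+1$: $a=0$ unless $\ell\mid m-1$, and $b=0$ unless $\ell\mid m$. Also $c=d$ for $\Gamma_{uo}$ if $\ell\mid m$, and for $\Gamma_{ue}$ if $\ell\mid m-1$ or $3\neq\ell\mid m$.
\end{itemize}

\begin{example}\label{ex}
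The graphs $\Gamma_s(3,2)$ and $\Gamma_o(3,2)$ both have $(\alpha,r,s,f,g)=(1,2,-4,24,15)$, while $x=15$ and $x=9$ respectively. Their Smith groups are
\[
\Z/3\oplus(\Z/2)^{8}\oplus(\Z/8)^{16}\quad\text{and}\quad\Z/3\oplus(\Z/2)^{14}\oplus(\Z/4)^{6}\oplus(\Z/8)^{10}.
\]
\end{example}

\begin{remark}
The following entries in the arXiv version of \cite{PS} need correction. Table numbers in this remark refer to that paper.
\begin{enumerate}
\item In the Hermitian tables, $g$ and $x$ should be as in Lemma \ref{par} and \eqref{defx}. The printed values of $g$ violate $1+f+g=v$, and the printed $x$ equals $v$ when $q=2$.
\item In Table 4, $e_{a+b}$ should be $e_{a+d}$. In Table 6, $d$ should be $v_\ell(q^{2m-1}+1)$. In Table 12, the heading and the first two rows use $c$ and $d$ in the opposite roles to ours, while the last two rows use them as we do.
\item In the last row of Tables 7--12, $e_d=g$ rather than $g+1$ when $b=0$.
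\item In Table 11, $c$ and $d$ are interchanged in the first row, and $e_{c+d}$ should be $e_{a+c+d}$ in the second. The third row assumes $c=d$, which fails for $\ell=3$. For $\Gamma_{ue}(2,3)$, even after correction (1), that row gives a Sylow $3$-subgroup of order $3^{1821}$. The Matrix Tree Theorem and Theorem \ref{K} both give $3^{1570}$.
\end{enumerate}
\end{remark}

\section{Smith normal form}\label{snf}
Fix a prime $\ell\neq p$, let $\zeta=\exp(2\pi i/p)$, and put $R=\Z_{(\ell)}[\zeta]\subset\mathbb C$. This is a Dedekind domain with finitely many primes, hence a principal ideal domain. It is stable under complex conjugation, and $p$ is a unit in it.

Let $M$ be the free $R$-module on $\Po$, with the Hermitian product $\langle\ ,\ \rangle$ for which $\Po$ is orthonormal. The operator $A$ is self-adjoint. We write $[y]$ for the point spanned by a non-zero singular vector $y$, and $[Z]$ for the sum of the points in a subspace $Z$. We put $\one=[V]$.

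Let $G$ be a generator. A point of $G$ is adjacent to $\beta-1=r+\alpha$ points of $G$. By the maximality of $G$, a point outside $G$ is orthogonal to exactly a hyperplane of $G$, so it is adjacent to $\alpha$ points of $G$. Therefore
\begin{equation}\label{gen}
A[G]=r[G]+\alpha\one .
\end{equation}

From now on $W$ is a fixed generator and $e$ is a fixed non-zero vector of $W$. We shall decompose $M$ into submodules of the following kinds, all of which are $A$-invariant by Lemma \ref{par} and \eqref{gen}.
\begin{itemize}
\item An \emph{$r$-line} or \emph{$s$-line} is a submodule of rank $1$ on which $A$ acts as $r$ or $s$.
\item A \emph{pair} is a submodule with a basis $\phi,A\phi$, where $\phi\in\one^\perp$. The eigenvalues of $A$ on it are $r$ and $s$.
\item The \emph{core} is the submodule with basis $\one,[W],[e],A[e]$. (These vectors are shown to be independent in \S\ref{easy}.) The eigenvalues of $A$ on it are $k,r,r,s$.
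\end{itemize}

\begin{lemma}\label{cok}
The cokernels of $A$ and $L$ on these submodules are as follows.
\[
\begin{array}{c|cccc}
 & r\text{-line} & s\text{-line} & \text{pair} & \text{core}\\ \hline
A & R/r & R/s & R/rs & R/\alpha\oplus(R/rs)^2\\
L & R/t & R/u & R/tu & R\oplus R/\alpha\oplus R/t\delta
\end{array}
\]
\end{lemma}
\begin{proof}
Regard each submodule as a module over the polynomial ring in one variable, acting as $A$. The two cokernels are obtained from a presentation by setting $A=0$ and $A=k$. This settles the lines, and also a pair, which is cyclic with the one relation $(A-r)(A-s)\phi=0$.

The core is generated by $\one,[W],[e]$, subject to
\[
(A-k)\one=0,\qquad (A-r)[W]=\alpha\one,\qquad (A-r)(A-s)[e]=\mu\one .
\]
These are defining relations, since they reduce every element to a combination of the four basis vectors. For $A=0$, the second relation gives $\mu\one=rs[W]$. As $k=\tq\mu$ and $\tq$ is a unit, the three relations are then equivalent to
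\[
\alpha\bigl(\one+(\tq-1)[W]\bigr)=0,\qquad rs[W]=0,\qquad rs[e]=0 .
\]
For $A=k$, the first relation is trivial and the second gives $\mu\one=t\delta[W]$. The relations are then equivalent to
\[
\alpha\bigl(\one-\gamma[W]\bigr)=0,\qquad t\delta\bigl([W]-\beta[e]\bigr)=0 .
\]
In both cases a triangular change of generators gives the result.
\end{proof}

\section{The action of $A$ on $M_0$}\label{easy}
For a hyperplane $H$ of $W$, let $X_H$ be the set of points $[y]$ with $y^\perp\cap W=H$. The $\beta$ sets $X_H$ partition the points outside $W$. A point $[y]$ of $X_H$ lies in exactly one generator through $H$, namely $Fy+H$. So $X_H$ is the disjoint union of the point sets of $G\setminus H$, where $G$ runs over the $\tq^h$ generators through $H$ other than $W$.

Let $M_0$ be the span of the points of $W$ and of all these vectors $[G]-[H]$. They have disjoint supports, so $M_0$ has rank $\beta(1+\tq^h)$.

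\begin{lemma}\label{M0}
The module $M_0$ is the direct sum of the core, $\beta-2$ pairs and some $r$-lines. In particular it is $A$-invariant.
\end{lemma}
\begin{proof}
For each $H$, replace the $\tq^h$ vectors $[G]-[H]$ by their sum $\xi_H$ and the differences between one of them and each of the others. This change of basis has determinant $\pm\tq^h$, a unit. By \eqref{gen}, each difference $[G]-[G']$ spans an $r$-line. It remains to decompose the span $M_0'$ of the points of $W$ and the $\xi_H$.

Let $N=J-I-A$, the matrix of non-orthogonality. For a point $[y]$ of $W$ we have
\[
N[y]=\sum_{H\not\ni y}\xi_H .
\]
The $\beta\times\beta$ matrix $P$ of these coefficients satisfies $PP^{T}=\tq^{z-2}(I+(\tq-1)J)$, since $\tq^{z-1}$ hyperplanes miss a given point and $\tq^{z-1}-\tq^{z-2}$ miss two given points. So $(\det P)^2=\tq^{(z-2)\beta+z}$, and $P$ is invertible over $R$. Hence, if $\phi$ runs over any basis of the span of the points of $W$, the vectors $\phi$ and $N\phi$ form a basis of $M_0'$.

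Take the basis consisting of $[W]$, $[e]$, and $\beta-2$ of the $\beta-1$ differences $[y]-[e]$. For a difference $\phi$ we have $N\phi=-\phi-A\phi$, so $\phi$ and $N\phi$ span a pair. Since $N[W]=\tq^{z-1}(\one-[W])$ and $N[e]=\one-[e]-A[e]$, the remaining four vectors span the core.
\end{proof}

\section{The action of $A$ on $M_1$}\label{fourier}
Let $M_1$ be the orthogonal complement of $M_0$ in $M$. It is $A$-invariant and lies in $\one^\perp$. We work with $B=A+I$, whose entries are $1$ at orthogonal points and $0$ elsewhere. On $M_1$ we have
\begin{equation}\label{quad}
(B-\theta)(B-\tau)=0,\qquad \theta=\tq^{z-1},\quad \tau=-\tq^{z-2+h}.
\end{equation}
Both $\theta$ and $\tau$ are units of $R$.

\subsection{The Fourier basis}
Let $\psi(c)=\zeta^{\operatorname{Tr}(c)}$, where $\operatorname{Tr}$ is the trace from $F$ to $\F_p$. Note that $\psi(c^q)=\psi(c)$. Define additive subgroups $\Lambda$ and $F_0$ of $F$ as follows.
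\[
\begin{array}{c|ccc}
 & \text{symplectic} & \text{orthogonal} & \text{Hermitian}\\ \hline
\Lambda & F & \{0\} & \{c\mid c+c^q=0\}\\
F_0 & \{0\} & \F_q & \F_q
\end{array}
\]
In each case $F_0=\{d\in F\mid \psi(d\Lambda)=1\}$ and $n=|F_0|+1$.

For a singular vector $y\notin W$, let $\lambda_y$ be the non-zero linear form $w\mapsto(w,y)$ on $W$. For $w\in W$, the vector $y+w$ is singular if and only if $w$ lies in the additive group $W_y=\lambda_y^{-1}(\Lambda)$. Call $\{[y+w]\mid w\in W_y\}$ a \emph{cell}. It is the set of points of $Fy+W$ outside $W$, and it is contained in $X_H$ for $H=\ker\lambda_y$. The cells partition the points outside $W$. We choose one vector $y$ for each cell.

Every character of $W_y$ extends to $W$, and so has the form $\psi\circ\eta$ with $\eta$ in the dual space $W^*$. This character is trivial on $\ker\lambda_y$ if and only if $\eta\in F\lambda_y$. Consequently
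\begin{equation}\label{triv}
\psi\circ\eta\text{ is trivial on }W_y\iff \eta\in F_0\lambda_y .
\end{equation}
For each chosen $y$ and each $\eta\in W^*/F_0\lambda_y$, put
\[
\phi_{y,\eta}=\sum_{w\in W_y}\psi(\eta(w))\,[y+w].
\]
These vectors are pairwise orthogonal, and $\langle\phi_{y,\eta},\phi_{y,\eta}\rangle=|W_y|$ is a unit. Together with the points of $W$ they form a basis of $M$.

The $\phi_{y,\eta}$ with $\eta\in F\lambda_y$ span the functions on the cell that are constant on the cosets of $H=\ker\lambda_y$. These cosets are the point sets of the $G\setminus H$ of \S\ref{easy}. Hence $M=M_0\oplus M_1$, and $M_1$ has the basis
\[
\Phi=\{\phi_{y,\eta}\mid \eta\notin F\lambda_y\}.
\]
To $\phi=\phi_{y,\eta}\in\Phi$ we attach the hyperplane $H(\phi)=\ker\lambda_y$ and the set
\[
\Pi(\phi)=\{\ker\lambda_y\}\cup\{\ker(\eta+d\lambda_y)\mid d\in F_0\},
\]
which consists of $n$ distinct hyperplanes of $W$.

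\begin{lemma}\label{sum}
If $\phi,\phi'\in\Phi$ and $\langle B\phi,\phi'\rangle\neq0$, then $H(\phi)\neq H(\phi')$ and $\Pi(\phi)=\Pi(\phi')$.
\end{lemma}
\begin{proof}
Write $\phi=\phi_{y,\eta}$, $\phi'=\phi_{y',\eta'}$, $\lambda=\lambda_y$ and $\lambda'=\lambda_{y'}$. For $w,w'\in W$ we have
\[
(y+w,y'+w')=(y,y')+\lambda'(w)+\epsilon\lambda(w')^q .
\]
Detecting the vanishing of this expression with the characters of $F$ gives
\[
\tq\,\langle B\phi,\phi'\rangle=\sum_{c\in F}\psi\bigl(c\,(y,y')\bigr)\sum_{w\in W_y}\psi\bigl((\eta+c\lambda')(w)\bigr)\sum_{w'\in W_{y'}}\psi\bigl((\epsilon c^q\lambda-\eta')(w')\bigr).
\]
If this is non-zero, then by \eqref{triv} there is a $c\in F$ with
\[
\eta\in-c\lambda'+F_0\lambda\qquad\text{and}\qquad \eta'\in\epsilon c^q\lambda+F_0\lambda' .
\]
Since $\eta\notin F\lambda$, we have $c\neq0$ and $\lambda'\notin F\lambda$. So $H(\phi)\neq H(\phi')$, and both hyperplanes belong to both $\Pi(\phi)$ and $\Pi(\phi')$. The other members of $\Pi(\phi)$ are the kernels of $d\lambda-c\lambda'$, and those of $\Pi(\phi')$ are the kernels of $\epsilon c^q\lambda+d'\lambda'$, for $d,d'\in F_0\setminus\{0\}$. These two forms are proportional when $dd'=-\epsilon c^{q+1}$. As $c^{q+1}\in\F_q^\times$, this relation defines a permutation of $F_0\setminus\{0\}$.
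\end{proof}

For each set $\Pi$ that occurs, let $M_\Pi$ be the span of the $\phi\in\Phi$ with $\Pi(\phi)=\Pi$. By Lemma \ref{sum}, $M_1$ is the orthogonal direct sum of the $M_\Pi$, each $M_\Pi$ is $B$-invariant, and $B$ has trace $0$ on $M_\Pi$.

\subsection{Decomposition of $M_\Pi$}
\begin{lemma}\label{MPi}
If $M_\Pi$ has rank $\rho$, then it is the direct sum of $\rho/n$ pairs and some $r$-lines and $s$-lines.
\end{lemma}
\begin{proof}
Sort the basis vectors $\phi$ of $M_\Pi$ into $n$ classes according to $H(\phi)\in\Pi$. Let $\phi_1,\dots,\phi_\nu$ be a largest class, belonging to the hyperplane $H$. Then $\nu\geq\rho/n$. By Lemma \ref{sum} and \eqref{quad}, for all $i$ and $j$,
\[
\langle B\phi_i,\phi_j\rangle=0,\qquad \langle B\phi_i,B\phi_j\rangle=\langle B^2\phi_i,\phi_j\rangle=-\theta\tau\langle\phi_i,\phi_j\rangle .
\]
So the $2\nu$ vectors $\phi_i,B\phi_i$ are pairwise orthogonal, and the product of each with itself is a unit. Their span $D$ is a direct sum of $\nu$ pairs, and the orthogonal projection onto $D$ is defined over $R$. Thus $M_\Pi=D\oplus E$, where $E=M_\Pi\cap D^\perp$ is $B$-invariant. It remains to show that $\nu=\rho/n$ and that $E$ has a basis of eigenvectors.

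\medskip
\noindent\textbf{Case 1: $V$ is symplectic or Hermitian.}
Here $-\tau/\theta=\tq^{h-1}$ equals $n-1$ or $1/(n-1)$. As $B$ has trace $0$ on $M_\Pi$, its two eigenvalues have multiplicities $\rho/n$ and $(n-1)\rho/n$, in some order. Each occurs $\nu\geq\rho/n$ times on $D$. Therefore $\nu=\rho/n$, and at most one eigenvalue occurs on $E$. By \eqref{quad}, $B$ is scalar on $E$.

\medskip
\noindent\textbf{Case 2: $V$ is orthogonal.}
Here $F_0=F$, so $\Pi$ consists of all $q+1$ hyperplanes through some subspace $T$ of codimension $2$ in $W$. For each $H'\in\Pi$, the set $X_{H'}$ is a union of $q^h$ cells. Each of these cells contributes $q-1$ basis vectors to $M_\Pi$, one for each non-zero $\eta\in W^*/F\lambda_y$ vanishing on $T$. So the classes have equal size, and $\nu=\rho/n$.

Choose $y_0\in H\setminus T$, and let $Y$ be the set of points not orthogonal to $y_0$. No other member $H'$ of $\Pi$ contains $y_0$, so $X_{H'}\subset Y$ for $H'\neq H$. Since $E$ is orthogonal to $\phi_1,\dots,\phi_\nu$, it lies in the span $RY$ of $Y$. Let $B_Y$ be the principal submatrix of $B$ on $Y$. As $BE\subset E\subset RY$, the operators $B_Y$ and $B$ agree on $E$.

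Choose a singular vector $y_1$ with $(y_0,y_1)=1$, and put $V'=\{y_0,y_1\}^\perp$. Then $Y$ is in bijection with $V'$ by $a\mapsto[y_1+a-\kappa(a)y_0]$, and
\[
\bigl(y_1+a-\kappa(a)y_0,\ y_1+b-\kappa(b)y_0\bigr)=-\kappa(a-b).
\]
So the $(a,b)$ entry of $B_Y$ depends only on $a-b$. The additive characters of $V'$ therefore form a basis of $RY$ consisting of eigenvectors of $B_Y$.

Now $E$ is an orthogonal direct summand of $M$, hence of $RY$. The orthogonal projection of $RY$ onto $E$ commutes with $B_Y$, because $B_Y$ is self-adjoint and preserves $E$. Projecting the characters, we see that $E$ is spanned by eigenvectors of $B$. So $E$ is the direct sum of its $\theta$- and $\tau$-eigenspaces, and these are free because $R$ is a principal ideal domain.
\end{proof}

\section{Elementary divisors of $S$ and $K$}\label{last}
\begin{proof}[Proof of Theorems \ref{S} and \ref{K}]
First let $\ell\neq p$. We have
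\[
\rank M_1=v-\beta(1+\tq^h)=\beta\tq^hr .
\]
By Lemmas \ref{M0} and \ref{MPi}, $M$ is the direct sum of the core, some lines, and
\[
\beta-2+\frac{\beta\tq^hr}{n}=x-1
\]
pairs. The core and the pairs account for $x+1$ of the $f$ eigenvalues $r$, and for $x$ of the $g$ eigenvalues $s$. So the number of $r$-lines is $f-x-1$ and the number of $s$-lines is $g-x$. Lemma \ref{cok} now gives
\begin{align*}
R\otimes\coker A&\cong R/\alpha\oplus(R/r)^{f-x-1}\oplus(R/s)^{g-x}\oplus(R/rs)^{x+1},\\
R\otimes\coker L&\cong R\oplus R/\alpha\oplus R/t\delta\oplus(R/t)^{f-x-1}\oplus(R/u)^{g-x}\oplus(R/tu)^{x-1}.
\end{align*}
The ring $R$ is free of rank $p-1$ over $\Z_{(\ell)}$. Viewing both sides as $\Z_{(\ell)}$-modules and dividing all multiplicities by $p-1$, we find that the Sylow $\ell$-subgroups of $S$ and $K$ are as stated.

Finally let $\ell=p$. The integers $\alpha,\delta,r,s,t,u$ are prime to $p$. So $p$ does not divide $|K|=t^fu^g/v$, and the Sylow $p$-subgroup of $S$ has order $\tq$. That subgroup is cyclic, because the sum of the coordinates maps $S$ onto $\Z/k$, and $\tq$ divides $k$.
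\end{proof}

\end{document}
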